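\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\PR}{\mathcal P}
\newcommand{\lo}{\underline{u}}
\newcommand{\up}{\overline{u}}

\title{A short proof of the propagation--blocking dichotomy\\ on a general metric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bistable fronts on a metric graph formed by attaching finitely many half-lines to an arbitrary bounded finite graph. Matano and Jimbo showed that a front arriving along one half-line has a unique limit profile. On every other half-line this profile tends monotonically to $1$ or to $0$, according to its value at the base point. We give a simpler proof of this dichotomy under the same hypotheses, including the construction of the incoming front. Existence comes from an explicit pair of barriers, checked by one identity. Uniqueness, monotonicity in time and minimality of the limit profile are special cases of one comparison principle with data at $t=-\infty$. The dichotomy then reduces to comparing two slopes at a vertex. Transitivity and robustness of propagation follow as corollaries.
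\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A bistable front moving through a network may pass a junction or stop there. Matano and Jimbo \cite{MJ} proved that, however complicated the bounded part of the network is, each unbounded branch ends up either invaded or blocked. The purpose of this paper is to give a short proof of their dichotomy theorem. Its statement depends on the existence, uniqueness and monotonicity of the incoming front, so we prove these too. No result of \cite{MJ} is used. We take for granted only the one-dimensional traveling wave and pulse, and the textbook facts listed in Section~\ref{ss:parabolic}.

\subsection{Equation on a metric graph}

Throughout the paper,
\[
\Omega=D\cup\Omega_1\cup\cdots\cup\Omega_N\qquad(N\geq2)
\]
is a connected metric graph. The \emph{center graph} $D$ has finitely many edges, all of finite length, and may be a single point. The \emph{outer path} $\Omega_k$ is a half-line with coordinate $x_k\in[0,\infty)$, attached at $x_k=0$ to a vertex ${\rm P}_k$ of $D$. These vertices may coincide. Each edge $e$ has a constant thickness $\rho_e>0$, and $\rho_k$ denotes that of $\Omega_k$. Integrals over the graph are taken with the weight $\rho_e$ on $e$.

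The equation is
\begin{equation}\label{RD}
\partial_tu=\Delta_\Omega u+f(u).
\end{equation}
A solution is a continuous function that satisfies $\partial_tu=\partial_x^2u+f(u)$ inside each edge, has $\partial_xu$ continuous up to the endpoints, and obeys the Kirchhoff condition
\begin{equation}\label{Kirchhoff}
\sum_{e}\rho_e\,\partial_{\nu_e}u({\rm Q})=0
\end{equation}
at each vertex ${\rm Q}$. The sum runs over the edge ends at ${\rm Q}$, and $\nu_e$ points into $e$. All solutions, subsolutions and supersolutions below take values in $[0,1]$.

\subsection{Formulation of the problem}

We assume that $f\in C^1$ and that, for some $a\in(0,1)$,
\begin{equation}\label{f}
\begin{gathered}
f(0)=f(a)=f(1)=0,\qquad f<0\ \text{on }(0,a),\qquad f>0\ \text{on }(a,1),\\
f'(0)<0,\qquad f'(a)>0,\qquad f'(1)<0,\qquad \int_0^1f(s)\,ds>0.
\end{gathered}
\end{equation}
Put $L=\max_{[0,1]}|f'|$ and $F(s)=\int_0^sf$. There is a number $\beta\in(a,1)$ such that $F<0$ on $(0,\beta)$ and $F>0$ on $(\beta,1]$. By \cite{FM}, there are a unique speed $c>0$ and a unique profile $\phi$ with
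\begin{equation}\label{phi}
\phi''+c\phi'+f(\phi)=0,\quad \phi'<0,\quad \phi(-\infty)=1,\quad\phi(0)=a,\quad\phi(+\infty)=0.
\end{equation}

Fix $i\in\{1,\dots,N\}$. We extend the coordinate $x_i$ to the whole graph by setting $x_i=0$ outside $\Omega_i$, and we write
\[
\Phi(t,x)=\phi(-x_i-ct)\qquad(t\in\R,\ x\in\Omega).
\]

\begin{thm}[Front-like solution]\label{thm:front}
Equation \eqref{RD} has exactly one solution $\widehat u_i$ on $\R\times\Omega$ such that
\begin{equation}\label{front}
\lim_{t\to-\infty}\ \sup_{x\in\Omega}|\widehat u_i(t,x)-\Phi(t,x)|=0.
\end{equation}
It satisfies $0<\widehat u_i<1$ and is strictly increasing in $t$.
\end{thm}

Outside $\Omega_i$ we have $\Phi=\phi(-ct)$, which tends to $0$ as $t\to-\infty$. Thus Theorem~\ref{thm:front} is \cite[Theorem 1.3]{MJ}. It allows us to define the \emph{limit profile}
\[
\widehat v_i(x)=\lim_{t\to\infty}\widehat u_i(t,x)\in(0,1].
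\]

\begin{df}
We write $\PR(i,j)=1$ (\emph{propagation}) if $\widehat v_i$ tends to $1$ along $\Omega_j$, and $\PR(i,j)=0$ (\emph{blocking}) if it tends to $0$.
\end{df}

Let us describe the earlier work. Jimbo and Morita \cite{JM2019,JM2021} constructed front-like solutions on star graphs and found the threshold for blocking there. The limit profile comes from the study of perforated walls by Berestycki, Hamel and Matano \cite{BHM2025}. The theorems of the present paper are due to Matano and Jimbo \cite{MJ}, whose proof runs as follows. Existence is referred to the barrier construction of \cite{JM2019}. For uniqueness and monotonicity, $\Omega$ is cut into three moving zones, and two comparison lemmas for ancient solutions handle the outer zones \cite[Lemmas 4.2 and 4.3]{MJ}. A further parabolic comparison, with the pulse, gives the dichotomy \cite[Lemma 4.4]{MJ}. Minimality of $\widehat v_i$ is then obtained by a separate comparison on each outer path.

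Our proof has three steps.

\emph{Barriers.} The usual barriers are the sum and the difference of a wave and its reflection, with a corrected phase \cite{FMN,GM,BHM2009,BHM2025}. They are checked by estimating the interaction of the two waves, region by region, from the exponential asymptotics of $\phi$. We keep the reflection and the phase correction, but we write the wave as $G(e^{cx_i+c^2t})$ and add the reflection \emph{inside} $G$. The error is then given exactly by \eqref{identity}, and no asymptotics of $\phi$ are needed. The device of composing a solution of a linear equation with a function built from a wave was used by Zlato\v{s} \cite{Z} for KPP equations.

\emph{Comparison.} Proposition~\ref{prop:key} replaces all the comparison arguments of \cite{MJ} listed above. As in \cite{BHM2025,MJ}, it uses a small time shift and the monotonicity of $f$ near $0$ and $1$. We apply the maximum principle on the whole graph and inspect $f$ only where the desired order fails, as Sheng \cite[Section 2]{S} does in proving uniqueness for ignition fronts. Our addition is to require only one-sided bounds at $t=-\infty$, and to allow sub- and supersolutions. Stationary barriers are then covered, and minimality needs no argument of its own.

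\emph{Dichotomy.} We reverse the order of \cite{MJ} and deduce the dichotomy from minimality. This step involves only the stationary equation.

\subsection{Organization of the paper}

Section~\ref{s:main} contains the statements. Section~\ref{s:prelim} collects elementary facts about the stationary equation and the maximum principle. The main theorem is proved in Sections~\ref{ss:front} and~\ref{ss:dichotomy}, and its two corollaries in Section~\ref{ss:cor}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{s:main}

\subsection{Propagation-blocking dichotomy}

The main theorem is \cite[Theorem 2.1]{MJ}.

\begin{thm}[Dichotomy]\label{thm:dichotomy}
Let $i,j\in\{1,\dots,N\}$, and let $g(x_j)$ be the restriction of $\widehat v_i$ to $\Omega_j$.
\begin{itemize}
\item[\rm(i)] If $j=i$ or $\widehat v_i({\rm P}_j)>\beta$, then $g(+\infty)=1$, and either $g'>0$ everywhere or $g\equiv1$.
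\item[\rm(ii)] If $j\neq i$ and $\widehat v_i({\rm P}_j)\leq\beta$, then $g(+\infty)=0$, and $g$ is strictly decreasing.
\end{itemize}
In particular $\PR(i,j)$ is always defined. For $j\ne i$ it equals $1$ if and only if $\widehat v_i({\rm P}_j)>\beta$.
\end{thm}

\begin{rem}
The criterion involving $\beta$ has to be read with $j\neq i$, as it is in the proof in \cite{MJ}. On a blocking star graph, $\widehat v_i({\rm P}_i)\leq\beta$ although $\widehat v_i\to1$ along $\Omega_i$.
\end{rem}

\subsection{Minimality, transitivity and robustness}

The next two statements are \cite[Theorems 2.2 and 2.5]{MJ}. Supersolutions are defined in Section~\ref{ss:comparison}.

\begin{thm}[Minimality]\label{thm:minimal}
The profile $\widehat v_i$ is a stationary solution that tends to $1$ along $\Omega_i$. Every time-independent supersolution $v$ that tends to $1$ along $\Omega_i$ satisfies $v\geq\widehat v_i$.
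\end{thm}

\begin{cor}[Transitivity]\label{cor:transitive}
If $\PR(i,j)=\PR(j,k)=1$, then $\PR(i,k)=1$.
\end{cor}

Finally we perturb the problem as in \cite[Section 2.3]{MJ}. Let $\Omega^{(m)}$ be obtained from $\Omega$ as follows. The lengths of the edges of $D$ are changed by amounts tending to $0$ as $m\to\infty$. Each vertex is replaced by a connected finite graph, possibly a point, whose total length tends to $0$. Finitely many points inside edges may be declared vertices beforehand. Old edges keep their thickness, and the thickness of new edges stays between two positive constants. Let $f_m$ satisfy \eqref{f}, with some $a_m$ in place of $a$, and converge to $f$ in $C^1$. Write $\PR_m$ for the index of the perturbed problem.

\begin{cor}[Robustness]\label{cor:robust}
If $i\ne j$ and $\PR(i,j)=1$, then $\PR_m(i,j)=1$ for all large $m$.
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{s:prelim}

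\subsection{Stationary solutions on a half-line}

Along a solution of $g''+f(g)=0$, the energy $E=\frac12(g')^2+F(g)$ is constant. The solution $V$ with $V(0)=\beta$ and $V'(0)=0$ is the \emph{pulse}. It has energy $0$ and decreases strictly from $\beta$ to $0$ on $[0,\infty)$.

\begin{lem}\label{lem:ode}
Let $g:[0,\infty)\to[0,1]$ solve $g''+f(g)=0$ with energy $E>0$. Then $E=F(1)$, $g(+\infty)=1$, and either $g'>0$ everywhere or $g\equiv1$.
\end{lem}

\begin{proof}
Assume $g\not\equiv1$. At a zero of $g'$ we have $F(g)=E>0$, so $g>\beta$, and $g\neq1$ by uniqueness for the ODE. Hence $g''<0$ there. Thus $g'$ vanishes at most once, and $g$ has a limit $\ell$. The limits of $(g')^2$ and $g''$ then exist and must be $0$, so $F(\ell)=E>0$ and $f(\ell)=0$. This forces $\ell=1$ and $E=F(1)$. Since $F<F(1)$ on $[0,1)$, it follows that $g'$ has no zero at all. As $g\leq\ell$, its sign is positive.
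\end{proof}

\subsection{Standard parabolic facts}\label{ss:parabolic}

We use the following facts about \eqref{RD}; see \cite{B1988,B1991,B1992} for the theory on networks.
\begin{itemize}
\item[(P1)] A Lipschitz initial datum with values in $[0,1]$ generates a solution for all later times.
\item[(P2)] For a solution, $u$, $\partial_tu$, $\partial_xu$ and $\partial_x^2u$ are locally H\"older continuous on each closed edge. Away from the initial time the bounds do not depend on $u$. Hence solutions on time intervals exhausting $\R$ have a subsequence converging locally uniformly to a solution on $\R\times\Omega$.
\item[(P3)] If two solutions $u_1\leq u_2$ on $\R\times\Omega$ agree at a point $(t_0,x_0)$, they agree for all $t\leq t_0$.
\end{itemize}
The estimates in (P2) are one-dimensional: near a vertex, the $\rho$-weighted sum of the restrictions of $u$ to the edges satisfies a Neumann condition, and their differences satisfy a Dirichlet condition. With these estimates, (P1) passes from bounded graphs to $\Omega$ by exhaustion. Fact (P3) is the strong maximum principle, carried across vertices by \eqref{Kirchhoff} and Hopf's lemma.

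\subsection{Comparison principle}\label{ss:comparison}

Let $I$ be a time interval. A continuous function $u:I\times\Omega\to[0,1]$, locally Lipschitz for $t$ in the interior of $I$, is a \emph{supersolution} if, for almost every $t$,
\begin{equation}\label{weak}
\int_\Omega\big(\partial_tu\,\psi+\partial_xu\,\partial_x\psi-f(u)\psi\big)\,dx\geq0
\end{equation}
for all compactly supported Lipschitz functions $\psi\geq0$. By integration by parts, \eqref{weak} holds if $u$ is piecewise $C^1$, satisfies $\partial_tu\geq\partial_x^2u+f(u)$ inside the edges (classically or weakly), and makes the sum in \eqref{Kirchhoff} nonpositive. So the supersolutions of \cite{MJ} are included. For \emph{subsolutions} these inequalities are reversed.

We recall the weak maximum principle, with its usual proof by truncation.

\begin{lem}\label{lem:max}
Let $\lo$ be a subsolution and $\up$ a supersolution on $[t_0,t_1]$, and put $M(t)=\sup_\Omega(\lo-\up)_+$. Let $\kappa\geq0$, and suppose that $f(\lo)-f(\up)\leq\kappa(\lo-\up)$ wherever $\lo>\up$. Then $M(t_1)\leq e^{\kappa(t_1-t_0)}M(t_0)$.
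\end{lem}

\begin{proof}
Let $z=\big(e^{-\kappa(t-t_0)}(\lo-\up)-M(t_0)\big)_+$, so that $0\le z\le1$ and $z(t_0,\cdot)=0$. Let $\eta=1$ on $D$ and $\eta=(1-x_k/R)_+$ on each $\Omega_k$. Subtracting the two weak inequalities with $\psi=e^{-\kappa(t-t_0)}z\eta^2$, we get
\[
\frac12\frac{d}{dt}\int_\Omega z^2\eta^2
\leq-\int_\Omega\partial_xz\,\partial_x(z\eta^2)
\leq\int_\Omega z^2(\partial_x\eta)^2
\leq\frac{\rho_1+\dots+\rho_N}{R}.
\]
Integrating in $t$ and letting $R\to\infty$ gives $z(t_1,\cdot)=0$.
\end{proof}

The choice $\kappa=L$ is always allowed. It gives the ordinary comparison principle: if $\lo\leq\up$ at one time, then $\lo\leq\up$ at all later times.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}

\subsection{The front-like solution}\label{ss:front}

Below, $o(1)$ denotes a quantity that tends to $0$ as $t\to-\infty$, uniformly on $\Omega$.

\begin{prop}[Comparison from $t=-\infty$]\label{prop:key}
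Let $\lo$ be a subsolution and $\up$ a supersolution on $\R\times\Omega$. If $\lo\leq\Phi+o(1)$ and $\up\geq\Phi-o(1)$, then $\lo\leq\up$ everywhere.
\end{prop}

\begin{proof}
Fix $\tau>0$, and let a subscript $\tau$ denote evaluation at time $t-\tau$. Thus $\Phi_\tau<\Phi$. Choose $\delta>0$ such that $f$ decreases on $[0,2\delta]$ and on $[1-2\delta,1]$. Since $\phi$ is strictly decreasing, there is $\ep\in(0,\delta)$ such that $\Phi-\Phi_\tau\geq2\ep$ wherever $\delta\leq\Phi\leq1-\delta$. If $t_*$ is sufficiently negative, then at every point with $t\leq t_*$ and $\lo_\tau>\up$ we have
\[
\Phi-\ep\leq\up<\lo_\tau\leq\Phi_\tau+\ep<\Phi+\ep.
\]
This gives $\Phi-\Phi_\tau<2\ep$, so $\Phi\notin[\delta,1-\delta]$. Hence $\up$ and $\lo_\tau$ both lie in $[0,2\delta]$ or both lie in $[1-2\delta,1]$, and $f(\lo_\tau)\leq f(\up)$.

By Lemma~\ref{lem:max} with $\kappa=0$, the function $\sup_\Omega(\lo_\tau-\up)_+$ is nonincreasing for $t\leq t_*$. It tends to $0$ as $t\to-\infty$, so it vanishes for $t\leq t_*$, and then for all $t$ by ordinary comparison. Now let $\tau\to0$.
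\end{proof}

We turn to the barriers. Define $G(s)=\phi(-c^{-1}\log s)$ for $s>0$, and $G(0)=0$. Then $\Phi=G(e^{cx_i+c^2t})$, $G(1)=a$, $G'>0$ for $s>0$, and \eqref{phi} becomes
\begin{equation}\label{G}
c^2s^2G''(s)+f(G(s))=0.
\end{equation}
In particular $G$ is convex on $[0,1]$, hence $C^1$ up to $s=0$. With $K=1+\sqrt L/c$, we claim that
\begin{equation}\label{K}
G''(s)+KsG'(s)\geq0\qquad(s>0).
\end{equation}
For $s\leq1$ this follows from convexity. For $s\geq1$, note that $p=-f(\phi)/\phi'$ satisfies
\[
-p'=p^2-cp+f'(\phi)\geq p^2-cp-L
\]
on all of $\R$. If $p$ exceeded $c+\sqrt L=cK$ at some point, it would blow up at a finite distance to the left. So $p\leq cK$, that is, $f(G)\leq c^2KsG'$. By \eqref{G}, $-G''\leq KG'/s\leq KsG'$, which proves \eqref{K}.

\begin{lem}[Barriers]\label{lem:barriers}
Define $T$ by $e^{-2c^2T}=4K+4$. For $t\leq T$ and $x\in\Omega$, set
\[
u^\pm=G(w^\pm),\qquad w^\pm=A_\pm(t)\,\big(e^{cx_i}\pm e^{-cx_i}\big),\qquad A_\pm(t)=\big(e^{-2c^2t}\mp4K\big)^{-1/2}.
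\]
Then $u^+$ is a supersolution, $u^-$ is a subsolution, $u^-\leq\Phi\leq u^+$, and $u^\pm=\Phi+o(1)$.
\end{lem}

\begin{proof}
We have $A_\pm'/A_\pm=c^2\pm4c^2KA_\pm^2$. Inside $\Omega_i$, the function $w=w^\pm$ therefore satisfies
\[
\partial_tw-\partial_x^2w=\pm4c^2A_\pm^2Kw,\qquad c^2w^2-(\partial_xw)^2=\pm4c^2A_\pm^2.
\]
By the chain rule and \eqref{G},
\begin{equation}\label{identity}
\begin{split}
\partial_tu^\pm-\partial_x^2u^\pm-f(u^\pm)
&=G'(w)\big(\partial_tw-\partial_x^2w\big)+G''(w)\big(c^2w^2-(\partial_xw)^2\big)\\
&=\pm4c^2A_\pm^2\,\big(KwG'(w)+G''(w)\big),
\end{split}
\end{equation}
which has the required sign by \eqref{K}. Outside $\Omega_i$ we have $u^-=0$ and $u^+=G(2A_+)$. The latter is constant in $x$ and increasing in $t$, and $f(u^+)\leq0$ because $2A_+\leq1$. At ${\rm P}_i$, the derivative along $\Omega_i$ is $0$ for $u^+$ and $2cA_-G'(0)\geq0$ for $u^-$. So $u^+$ is a supersolution and $u^-$ is a subsolution.

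The ordering follows from $A_-\leq e^{c^2t}\leq A_+$. Finally, $w^\pm=e^{cx_i+c^2t+o(1)}+o(1)$. Since $G$ and $\phi$ are uniformly continuous, $u^\pm=\Phi+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:front}]
For integers $n>-T$, let $u_n$ be the solution with $u_n(-n,\cdot)=\Phi(-n,\cdot)$. By comparison, $u^-\leq u_n\leq u^+$ for $-n\leq t\leq T$. By (P2), a subsequence converges to a solution $\widehat u_i$ on $\R\times\Omega$, and $u^-\leq\widehat u_i\leq u^+$ for $t\le T$. This gives \eqref{front}.

Any two solutions satisfying \eqref{front} lie below each other by Proposition~\ref{prop:key}, which proves uniqueness. For $\tau>0$, the same proposition applies with $\lo=\widehat u_i$ and $\up=\widehat u_i(\cdot+\tau,\cdot)$. Hence
\[
0\leq\widehat u_i\leq\widehat u_i(\cdot+\tau,\cdot)\leq1.
\]
By \eqref{front}, no two of these four solutions agree for all sufficiently negative times. So the inequalities are strict by (P3).
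\end{proof}

\subsection{Proof of minimality and dichotomy}\label{ss:dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
By (P2), applied to $\widehat u_i(\cdot+n,\cdot)$, the profile $\widehat v_i$ is a stationary solution. It tends to $1$ along $\Omega_i$ because $\widehat v_i\geq u^-(T,\cdot)$.

Let $v$ be as in the statement. Where $x_i$ is large, $v$ is close to $1$. Where $x_i$ is bounded, $\Phi\to0$ uniformly as $t\to-\infty$. Thus $v\geq\Phi-o(1)$, and Proposition~\ref{prop:key} gives $\widehat u_i\leq v$. Let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Let $E$ be the energy of $g$. If $j=i$, then $g(+\infty)=1$, so $E\geq F(1)>0$. If $g(0)>\beta$, then $E\geq F(g(0))>0$. In both cases Lemma~\ref{lem:ode} gives (i).

Now let $j\neq i$ and $0<g(0)\leq\beta$. Put $h=V(\cdot+b)$, where $b\geq0$ is chosen so that $h(0)=g(0)$. Then $h'(0)\leq0$, and $h$ has energy $0$. We compare the slopes of $g$ and $h$ at $0$.

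If $g'(0)<h'(0)$, then $E>0$ and $g'(0)<0$, contrary to Lemma~\ref{lem:ode}.

If $g'(0)>h'(0)$, modify $\widehat v_i$ by replacing $g$ with $h$ on $\Omega_j$. The new function is continuous and solves the equation on every edge. Its Kirchhoff sum is $\rho_j(h'(0)-g'(0))<0$ at ${\rm P}_j$, and $0$ at the other vertices. So it is a supersolution, and it still tends to $1$ along $\Omega_i$. But $h<g$ for small $x_j>0$, contrary to Theorem~\ref{thm:minimal}.

Hence $g'(0)=h'(0)$, and $g=V(\cdot+b)$ by uniqueness for the ODE. This proves (ii).
\end{proof}

\subsection{Proof of the corollaries}\label{ss:cor}

Both corollaries are deduced from minimality, as in \cite{MJ}. In the second, an integration by parts replaces the pointwise gradient bound of \cite[Section 3.7]{MJ}.

\begin{proof}[Proof of Corollary~\ref{cor:transitive}]
Since $\widehat v_i\to1$ along $\Omega_j$, Theorem~\ref{thm:minimal} gives $\widehat v_i\geq\widehat v_j$. The right-hand side tends to $1$ along $\Omega_k$.
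\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:robust}]
Suppose that $\PR_m(i,j)=0$ along a subsequence, and let $v_m$ be the corresponding limit profiles. Both $v_m$ and $v_m''$ are uniformly bounded. On the old edges, whose lengths stay away from $0$, so is $v_m'$. After affine changes of coordinates, a further subsequence converges locally in $C^1$ on each closed old edge to a solution $v$ of $v''+f(v)=0$.

Let $\Sigma_m$ be the graph replacing a vertex ${\rm Q}$. Integration by parts gives
\[
\sum_e\rho_e\partial_{\nu_e}v_m=-\int_{\Sigma_m}f_m(v_m),\qquad
\int_{\Sigma_m}(v_m')^2=\int_{\Sigma_m}v_mf_m(v_m)+\sum_e\rho_ev_m\partial_{\nu_e}v_m,
\]
where the sums run over the ends of old edges attached to $\Sigma_m$. The right-hand side of the first identity tends to $0$, so $v$ satisfies \eqref{Kirchhoff} at ${\rm Q}$. That of the second is bounded, so the oscillation of $v_m$ on $\Sigma_m$ tends to $0$ by the Cauchy--Schwarz inequality. Thus $v$ is continuous at ${\rm Q}$, and it is a stationary solution on $\Omega$.

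Let $F_m(s)=\int_0^sf_m$. On $\Omega_i$ the energy of $v_m$ is $F_m(1)$. So that of $v$ is $F(1)$, and $v\to1$ along $\Omega_i$ by Lemma~\ref{lem:ode}. At the base of $\Omega_j$ we have $F_m(v_m)\leq0$ by Theorem~\ref{thm:dichotomy}, so $v({\rm P}_j)\leq\beta$. Theorem~\ref{thm:minimal} now gives $\widehat v_i({\rm P}_j)\leq\beta$, which contradicts $\PR(i,j)=1$.
\end{proof}

\end{document}
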